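# Exact stripe order above a critical tilt in a planar dipolar quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tilting the dipoles of a planar supersolid was recently observed to turn a triangular droplet array into stripes. The theoretical support for this change consists of numerical comparisons at selected parameters. Here we analyze the three-dimensional extended Gross-Pitaevskii functional without any ansatz. We prove that for every axial trap frequency there is a critical tilt $\alpha_c<90^\circ$ above which all ground states are exactly invariant along the in-plane field, at every chemical potential and system size. Stripes are then the only modulated ground states, and we show that they occur. In weak traps and at smaller tilts, we prove that two-dimensional patterns beat stripes of every orientation. A demagnetizing factor vanishes identically in one regime and stays positive in the other, which establishes a structural transition in the thermodynamic limit. The critical tilt is not universal: it is asymptotically at most $45^\circ$ in tight traps and tends to $90^\circ$ in weak ones.

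## I. Introduction

Dipolar quantum gases can combine phase coherence with spontaneous density modulation in one [1] or two [2] dimensions. In a planar geometry, triangular, stripe, and honeycomb arrangements compete [3]. Tilting the dipoles by an angle $\alpha$ away from the confinement axis favors stripes [4,5].

Chandrashekara *et al.* [6] recently observed triangular and stripe supersolids in a single system and distinguished them through a ratio $R$ of power-spectrum peaks. Their simulations give only stripes, among modulated states, for $\alpha\gtrsim55^\circ$. They point out that this angle does not follow readily from quasi-two-dimensional energetics, and that the order parameter is not known theoretically. Their images also cannot directly separate stripes from rows of overlapping tilted droplets.

The closest theoretical studies are numerical. Lima *et al.* [7] compare prescribed lattices with a factorized axial profile. Cook *et al.* [8] solve the three-dimensional problem in a unit cell and find a transition near $39^\circ$ for their parameters. Kusch *et al.* [9] study hysteresis in a trap at several confinements, and note that many local minima obscure the true ground state. Rigorous results for the same functional concern self-bound states in free space [10], while exact stripe order has been proved for model functionals with other interactions [11]. To our knowledge, no earlier work proves that the modulated ground state of the tilted gas is a stripe state.

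Here, we prove this above a critical tilt, against all competing states and at all chemical potentials. We state the results and define an order parameter in Sec. II. We derive an explicit criterion for stripe order in Sec. III, and show in Sec. IV that this order is lost at smaller tilts in weak traps. The work is analytical and concerns ground states of the extended Gross-Pitaevskii theory.

## II. System and results

We consider atoms of mass $m$ with harmonic confinement of frequency $\omega_z$ along $z$, in a periodic $L\times L$ box in the plane. The dipoles point along $\mathbf e=(s,0,c)$, with $s=\sin\alpha$ and $c=\cos\alpha$. In momentum space the interaction is $g-g_{\rm dd}+3g_{\rm dd}W(\mathbf k)$, where

$$W(\mathbf k)=(\mathbf k\cdot\mathbf e)^2/k^2 .$$

Quantum fluctuations add $\gamma_{\rm Q}n^{3/2}$ to the chemical potential. We take $g>0$ and $\epsilon_{\rm dd}=g_{\rm dd}/g>1$, as in Ref. [6].

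We measure densities in units of $n_u=[(g_{\rm dd}-g)/\gamma_{\rm Q}]^2$, energies in units of $E_u=(g_{\rm dd}-g)n_u$, and lengths in units of $\hbar/\sqrt{mE_u}$. With $n=|\psi|^2$ and $V=\omega^2z^2/2$, the grand potential is

$$\Omega=\int\Big[\tfrac12|\nabla\psi|^2+(V-\mu)n-\tfrac12n^2+\tfrac25n^{5/2}\Big]+\tfrac D2\langle n,Wn\rangle. \tag{1}$$

Here $\omega=\hbar\omega_z/E_u$ and $D=3\epsilon_{\rm dd}/(\epsilon_{\rm dd}-1)>3$. Brackets and norms are those of $L^2$ on the box, and $W$ acts as a Fourier multiplier. The gas of Ref. [6] at $a_s=95\,a_0$ has $\omega\approx0.03$ and $D\approx11$. Below, $C$ denotes positive constants that depend only on $D$.

A ground state is a global minimizer of Eq. (1). One exists because $\Omega$ is coercive and the trap makes the energy space compact in $L^2\cap L^5$. It is either the vacuum or strictly positive up to one global phase, so we take $\psi\ge0$.

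The bulk liquid has density $n_b=25/36$ and chemical potential $\mu_b=-25/216$, since

$$F(n)\equiv\tfrac25n^{5/2}-\tfrac12n^2-\mu_bn=\tfrac25\,n\,(\psi-\tfrac56)^2(\psi+\tfrac5{12})\ge0. \tag{2}$$

For an in-plane unit vector $\mathbf t$, we define

$$Q_{\mathbf t}=\frac{\langle n,[(\mathbf k\cdot\mathbf t)^2/k^2]\,n\rangle}{\|n\|^2},\qquad Q=\min_{\mathbf t}Q_{\mathbf t}, \tag{3}$$

with $Q=0$ for the vacuum. The number $Q_{\mathbf t}$ is the demagnetizing factor along $\mathbf t$, and it vanishes exactly when $n$ is invariant along $\mathbf t$. Thus $Q=0$ for unmodulated states and straight stripes, while $Q>0$ for droplet arrays, even if the droplets overlap in projection.

Let $\alpha_c(\omega)\in[0^\circ,90^\circ]$ be the smallest angle such that, for all larger tilts, all $\mu$, and all $L$, every ground state is independent of $x$.

**Theorem 1 (stripe order).**

(a) For every $\omega>0$, $\alpha_c(\omega)<90^\circ$.

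(b) Quantitatively,

$$\alpha_c\le45^\circ+C\omega^{-1/3}\quad(\omega\ge1),\qquad \cos\alpha_c\ge\frac{\omega^{8/3}}{C\ln(2/\omega)}\quad(\omega\le1). \tag{4}$$

For $\omega\le1$ and $\mu\le1$, invariance along $x$ already holds when $\cos\alpha\le\omega/[C\ln^{7/2}(2/\omega)]$.

(c) Suppose $\alpha_c<\alpha<90^\circ$ and $D\cos^2\alpha<1$. Then there is an open interval of $\mu$ in which all ground states in large boxes are stripes: $Q_x=0$, and $Q_y$ stays bounded away from zero as $L\to\infty$.

**Theorem 2 (two-dimensional order).** There are constants $\lambda_0$ and $C_1$, depending only on $D$, with the following property. If $\lambda=\cos^3\alpha/\omega\ge\lambda_0$, the interval

$$C_1(\omega\cos\alpha)^{1/2}\ln\lambda<\mu-\mu_b<10^{-3}(\omega\cos^2\alpha)^{2/5} \tag{5}$$

is not empty. For $\mu$ in this interval and all sufficiently large $L$, every ground state has $Q\ge(\mu-\mu_b)^2$. In particular, $\cos\alpha_c\le(\lambda_0\omega)^{1/3}$.

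For $\omega\le1/\lambda_0$, both regimes occur in the same trap. The lower limit of the ground-state $Q$ as $L\to\infty$ is then positive in region (5) and identically zero for $\alpha>\alpha_c$. It cannot be analytic along any path in the $(\alpha,\mu)$ plane that joins them, so a structural phase transition separates the two.

## III. Establishing stripe order

We compare an arbitrary state with the stripe states obtained by extending each of its cross-sections along $x$. Slicing also underlies Refs. [11]. Here it does not suffice by itself, because a droplet can lower its dipolar energy by leaning along $\mathbf e$. We show that the trap energy spent on leaning outweighs this gain.

On $x$-independent states, $W$ reduces to $c^2P$, with $P=k_z^2/(k_y^2+k_z^2)$. The operator $P$ acts separately on each plane of constant $x$.

**Proposition 1.** Let $\alpha>45^\circ$, and let a ground state satisfy

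$$\partial_z^2n\ge-K,\qquad \partial_z^2(Pn)\ge-K \tag{6}$$

everywhere. If

$$\Gamma(\alpha)\equiv\frac{\sin^22\alpha}{|\cos2\alpha|}<\frac{\omega^2}{DK}, \tag{7}$$

then $n$ is independent of $x$, even in $z$, and nonincreasing in $|z|$.

*Proof.* Set $X=k_x^2/k^2$, so that $k_z^2/k^2=P(1-X)$. Then

$$W-c^2P=A+B,\qquad A=(s^2-c^2P)X,\qquad B=2sc\,k_xk_z/k^2 .$$

The function $A$ is nonnegative and even in $k_z$, while $B$ is odd. Since $\Gamma=4s^2c^2/(s^2-c^2)$,

$$B^2=4s^2c^2X(1-X)P\le\Gamma AP.$$

Split $n=n_e+n_o$ into parts even and odd in $z$. By parity, the integrand of $\langle n,(A+B)n\rangle$ can be replaced by

$$A|\hat n_e|^2+A|\hat n_o|^2+2B\,{\rm Re}(\overline{\hat n_e}\,\hat n_o).$$

Completing the square in $\hat n_e$ gives

$$\langle n,Wn\rangle\ge c^2\langle n,Pn\rangle-\Gamma\langle n_o,Pn_o\rangle. \tag{8}$$

Next, let $n^*$ be the symmetric decreasing rearrangement of $n$ in $z$ at each $(x,y)$. Put $\eta=n-n^*$ and $G=\int z^2\eta\ge0$. Rearrangement lowers the trap energy by $\omega^2G/2$. It preserves the integral of every function of $n$, and it does not increase the kinetic energy of any slice (the Pólya-Szegő inequality [12]). Appendix A shows that Eq. (6) implies

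$$\|\eta\|^2\le KG,\qquad 2\langle Pn_e,\eta\rangle\ge-KG. \tag{9}$$

Because $n^*$ is even, $\eta_o=n_o$ and $n^*=n_e-\eta_e$. Hence

$$\langle n,Pn\rangle-\langle n^*,Pn^*\rangle=\langle\eta_o,P\eta_o\rangle-\langle\eta_e,P\eta_e\rangle+2\langle Pn_e,\eta\rangle .$$

We insert this in Eq. (8) and use $0\le P\le1$ and $\Gamma\ge4c^2$:

$$\langle n,Wn\rangle-c^2\langle n^*,Pn^*\rangle\ge-(\Gamma-c^2)\|\eta\|^2-c^2KG\ge-\Gamma KG .$$

Let $n_{x_0}$ be the $x$-independent density $n^*(x_0,y,z)$. Collecting all terms gives

$$\Omega[n]\ge\frac1L\int_0^L\Omega[n_{x_0}]\,dx_0+\tfrac12\|\partial_x\psi\|^2+\tfrac12(\omega^2-D\Gamma K)\,G. \tag{10}$$

For a ground state, $\Omega[n_{x_0}]\ge\Omega[n]$. Equation (7) therefore forces $\partial_x\psi=0$ and $G=0$, and Eq. (9) then gives $n=n^*$. ∎

The proof never uses the form of the local energy. Proposition 1 thus also holds with the local thermal term of Refs. [6,9], or with an additional trap along $y$.

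In physical units the right side of Eq. (7) is $m\omega_z^2/(3g_{\rm dd}K)$. As a rough illustration, take $K$ from a parabola of peak density $2\times10^{20}\,{\rm m^{-3}}$ and half-width $2\,\mu$m. For dysprosium at 97 Hz, the criterion then gives about $80^\circ$. It is a sufficient condition, and is conservative compared with the simulated $55^\circ$.

Two further results remove the assumption (6). They are proved in Apps. B and C, and hold for all $\alpha$ and $L$.

**Lemma 1.** Every ground state satisfies Eq. (6) with

$$K=CU^{5/3}\ln^2(2U/\omega),\qquad U=1+\omega+\max(\mu,0)+\ln^3(2+1/\omega).$$

**Lemma 2.** For $\mu\ge C\max(\omega,\omega^{-2})$, the ground state is unique and depends only on $z$.

*Proof of Theorem 1.* By Lemma 2, we need only consider $\mu\le C\max(\omega,\omega^{-2})$. There, Lemma 1 bounds $K$ independently of $\alpha$, $\mu$, and $L$. Since $\Gamma\to0$ as $\alpha\to90^\circ$, Proposition 1 gives (a).

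For $\omega\ge1$, we have $K\le C\omega^{5/3}$, and $\Gamma\le1/|\cos2\alpha|$ gives the first bound in Eq. (4). For $\omega\le1$, we have $K\le C\omega^{-10/3}\ln^2(2/\omega)$, which improves to $K\le C\ln^7(2/\omega)$ when $\mu\le1$. Together with $\Gamma\le6c^2$ for $\alpha\ge60^\circ$, these give the rest of (b). Part (c) is proved in App. D. ∎

Above $\alpha_c$, the power spectrum of the column density is supported on $k_x=0$. The oblique peaks that make $R$ large in a triangular array therefore vanish exactly.

## IV. Establishing two-dimensional order

Write $\mu=\mu_b+\nu$ and $N=\int n$. Then $\Omega=\mathcal E-\nu N$, where

$$\mathcal E=\int\big[\tfrac12|\nabla\psi|^2+F(n)\big]+\int Vn+\tfrac D2\langle n,Wn\rangle \tag{11}$$

is a sum of three nonnegative terms. We bound $\mathcal E/N$ from above with droplets, and from below for any state close to a stripe state.

**Proposition 2.** If $\lambda=c^3/\omega\ge16$, every sufficiently large box admits a state with $\mathcal E/N\le C_1(c\omega)^{1/2}\ln\lambda$, where $C_1\ge1$ depends only on $D$.

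At large tilt, this state consists of rows of droplets along $x$ that overlap when viewed along $z$ (App. E). The overlap compensates the magnetic charge in every cross-section, which avoids the logarithmic dipolar cost of an isolated needle. The rows resemble the sheared arrays simulated in Ref. [6].

**Proposition 3.** If $c^2\omega\le1$ and $\omega^{2/3}\le\nu\le10^{-3}(c^2\omega)^{2/5}$, every state with $\Omega<0$ has $Q\ge\nu^2$.

This is proved in App. F. It covers stripes of any orientation and cross-section, including branched and aperiodic ones.

*Proof of Theorem 2.* We have

$$(c\omega)^{1/2}=\omega^{2/3}\lambda^{1/6},\qquad (c^2\omega)^{2/5}=(c\omega)^{1/2}\lambda^{1/10}.$$

For large $\lambda_0$, the interval (5) is therefore nonempty and meets the conditions of Proposition 3. Within it, Proposition 2 shows that ground states have $\Omega<0$. Hence $Q\ge\nu^2$. ∎

## V. Conclusions and outlook

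We have proved that a sufficiently large tilt, strictly below $90^\circ$, removes every two-dimensional ground state of the planar extended Gross-Pitaevskii functional. In weak traps, a structural transition with order parameter $Q$ separates this regime from one with two-dimensional modulation. Since $\limsup_{\omega\to\infty}\alpha_c\le45^\circ$ and $\lim_{\omega\to0}\alpha_c=90^\circ$, the critical tilt cannot be a geometric constant such as the magic angle $54.7^\circ$.

Several questions remain open. We have not shown that the two-dimensional pattern is triangular or that the stripes are equally spaced, and we have not determined the order of the transition. The constants $C$ and $\lambda_0$ are not evaluated, so the theorems do not locate the transition at the parameters of Ref. [6]. The weak-trap exponents in Theorems 1 and 2 also differ. We conjecture that $\cos\alpha_c$ is of order $\omega^{1/3}$, which could be tested by varying the axial confinement at low areal density.

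## Appendix A: Rearrangement estimates

Lemou [13] showed how a potential-energy deficit controls the $L^1$ distance of a function from its rearrangement. Equation (9) is an $L^2$ estimate of the same kind, which we derive directly.

The Hardy-Littlewood inequality [12] gives $\int f\eta\,dz\ge0$ whenever $f$ is even and nondecreasing in $|z|$. Therefore

$$\langle f,\eta\rangle\ge-KG/2\quad\text{if } f+Kz^2/2\text{ is even and nondecreasing in }|z|. \tag{A1}$$

By Eq. (6), $Pn_e+Kz^2/2$ is even and convex in $z$. This gives the second part of Eq. (9).

For the first part, $\|n\|=\|n^*\|$ implies $\langle n^*,\eta\rangle=-\|\eta\|^2/2$. It thus suffices to show that $f=n^*$ is allowed in Eq. (A1).

Fix $(x,y)$, and let $M(\tau)$ be the length of $\{z:n>\tau\}$. By Sard's theorem, almost every $\tau\in(0,\max_z n)$ is a regular value. For such $\tau$, $-M'(\tau)$ is the sum of $1/|\partial_zn|$ over the finitely many points where $n=\tau$.

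Take one component of $\{n>\tau\}$, with slopes $p>0$ and $-q<0$ at its ends. Equation (6) gives $p+q\le KM$, so

$$-M'\ge\frac1p+\frac1q\ge\frac4{KM}.$$

As $M^2$ is nonincreasing, integration yields

$$M(\tau_1)^2-M(\tau_2)^2\ge8(\tau_2-\tau_1)/K\qquad(0<\tau_1<\tau_2<\max_z n).$$

Now let $0\le z_2<z_1$ with $n^*(z_2)>n^*(z_1)$. Take $\tau_1\downarrow n^*(z_1)$ and $\tau_2\uparrow n^*(z_2)$, so that $M(\tau_1)\le2z_1$ and $M(\tau_2)\ge2z_2$. We obtain $n^*(z_2)-n^*(z_1)\le K(z_1^2-z_2^2)/2$, as required.

## Appendix B: Curvature of the ground states

We prove Lemma 1. A nonzero ground state has $\mu>\mu_b>-1$ and solves

$$-\tfrac12\Delta\psi+(V-\mu-n+n^{3/2}+DWn)\psi=0. \tag{B1}$$

At fixed $L$, the usual elliptic bootstrap [14], starting from $Wn\in L^2$, shows that $\psi$ is a classical solution that decays exponentially in $z$, with $Wn$ bounded. We need bounds independent of $L$ and $\alpha$.

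Put $u=\max(1,\omega,\mu,D\|Wn\|_\infty)$ and $n_p=\max n$. At the maximum of $\psi$, Eq. (B1) gives $n_p^{3/2}-n_p\le2u$. Hence $n_p\le Cu^{2/3}$.

Measure lengths in units of $u^{-1/2}$, and set $\chi=\psi/\sqrt{n_p}\le1$ and $\kappa=\omega/u\le1$. Then

$$\tfrac12\Delta\chi=(\tfrac12\kappa^2z^2+q)\chi,\qquad q=\frac{-\mu-n+n^{3/2}+DWn}{u}\in[-3,C].$$

The function $e^{3-\kappa|z|}$ is a supersolution for $\kappa|z|\ge3$, so $\chi\le e^{3-\kappa|z|}$. Interior gradient estimates then give $|\nabla\chi|\le Ce^{-\kappa|z|/2}$.

In real space, $W$ is $1/3$ plus the singular integral with kernel $(1-3\cos^2\vartheta)/(4\pi r^3)$, where $\vartheta$ is the angle to $\mathbf e$. Likewise, $P$ is $1/2$ plus the planar singular integral with kernel $(y^2-z^2)/[2\pi(y^2+z^2)^2]$. Both are scale invariant and act on the periodic extension of a function.

Suppose $f$ has $C^{1/2}$ Hölder norm at most $e^{-\kappa|z|/4}$ on unit balls at height $z$. Then

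$$\|Wf\|_{C^{1/2}}+\|Pf\|_\infty\le C\mathcal L,\qquad \mathcal L=\ln(2/\kappa). \tag{B2}$$

Indeed, distances of order one or less contribute at most $C$, by the Hölder estimate for second derivatives of Newtonian potentials [14]. For larger distances, integrating first over the horizontal variables gives the bound

$$C\int dz'\,\frac{e^{-\kappa|z+z'|/4}}{1+|z'|}\le C\mathcal L .$$

The gradient of the long-distance kernel is integrable, which controls its Hölder seminorm.

Applying Eq. (B2) to $\chi^2$ gives $\|Wn\|_\infty\le Cu^{2/3}\mathcal L$. Thus either $u=\max(1,\omega,\mu)$ or $u\le C\ln^3(2u/\omega)$. In both cases $u\le CU$.

Equation (B2) also gives $\|q\|_{C^{1/2}}\le C\mathcal L$. By the interior Schauder estimate [14], the local $C^{2,1/2}$ norms of $\chi$ and $\chi^2$ are at most $C\mathcal Le^{-\kappa|z|/4}$. We apply Eq. (B2) to $\partial_z^2(\chi^2)$ and restore the length unit:

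$$\|\partial_z^2n\|_\infty+\|\partial_z^2Pn\|_\infty\le Cn_pu\mathcal L^2\le CU^{5/3}\ln^2(2U/\omega).$$

## Appendix C: Absence of modulation at high density

We prove Lemma 2. States depending only on $z$ have grand potential per area

$$\Omega_1=\int dz\,\big[\tfrac12\psi'^2+(V-\mu)n+\tfrac12(Dc^2-1)n^2+\tfrac25n^{5/2}\big].$$

For $\mu>\omega/2$, this has a positive minimizer $\psi_0$, which we take symmetric decreasing. It obeys $H\psi_0=0$, where

$$H=-\tfrac12\Delta+V-\mu+(Dc^2-1)\psi_0^2+\psi_0^3 .$$

For any state $\psi\ge0$, put $\phi=\psi-\psi_0$ and $j=\psi_0\,\partial_z(\phi/\psi_0)$. The ground-state representation gives $H\ge0$ and $\langle\psi,H\psi\rangle\ge\|j\|^2/2$.

We expand the interaction energy about $\psi_0^2$. The dipolar remainder is nonnegative, and the local remainder is

$$\phi^2\Big[\tfrac15(2\psi^3+4\psi^2\psi_0+6\psi\psi_0^2+3\psi_0^3)-\tfrac12(\psi+\psi_0)^2\Big].$$

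The cubic polynomial in parentheses is at least $(\psi+\psi_0)^3+2\psi_0^3$, and $a^3/5-a^2/2\ge-25/54$ for $a\ge0$. Therefore

$$\Omega[\psi]-\Omega[\psi_0]\ge\tfrac12\|j\|^2+\int\big(\tfrac25\psi_0^3-\tfrac12\big)\phi^2. \tag{C1}$$

Let $Z=\sqrt{2\mu}/\omega$ and $\ell=2(\omega^2Z)^{-1/3}$. With a large enough constant in Lemma 2, we have $Z\ge6\ell$, and $\ell$ is as small as we wish. We need two properties of $\psi_0$.

*The interior is dense.* On $[Z-2\ell,Z-\ell]$ we have $V-\mu\le-22/(3\ell^2)$. Test $H\ge0$ with the lowest sine mode of this interval. By monotonicity of $\psi_0$,

$$\psi_0^3+D\psi_0^2\ge\Big(\frac{22}3-\frac{\pi^2}2\Big)\ell^{-2}\qquad\text{for }|z|\le Z-2\ell .$$

Call this region "in" and its complement "out". For small $\ell$, $\psi_0^3\ge12$ in the inner region.

*The tail is steep.* For $z\ge Z+\ell$, we have $V-\mu\ge8/\ell^2$ and hence $\psi_0''\ge\psi_0/\ell^2$. It follows that $\psi_0(z)\le\psi_0(z-\ell)/2$ for $z\ge Z+2\ell$.

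Now take $z\ge Z-2\ell$. Integrating $\partial_z(\phi/\psi_0)$ and using monotonicity gives

$$|\phi(z)|\le\frac{\psi_0(z)}{\psi_0(z-4\ell)}\,|\phi(z-4\ell)|+\int_{z-4\ell}^z|j|\,dz' .$$

The ratio is at most $1$, and at most $1/2$ whenever $z-4\ell$ lies in the outer region. The same argument applies for negative $z$. Thus

$$\|\phi\|_{\rm out}\le\|\phi\|_{\rm in}+\tfrac12\|\phi\|_{\rm out}+4\ell\|j\|,$$

so that $\|\phi\|^2\le9\|\phi\|_{\rm in}^2+128\ell^2\|j\|^2$. The right side of Eq. (C1) is then at least

$$(\tfrac12-64\ell^2)\|j\|^2+\tfrac3{10}\|\phi\|_{\rm in}^2 .$$

For $\ell\le1/12$, this is positive unless $\phi=0$.

## Appendix D: Modulation of the stripe states

We prove Theorem 1(c) using the logarithmic edge energy of a dipolar film, a mechanism familiar from Refs. [15]. For an $x$-independent state,

$$\Omega=\int dx\,dy\;\Omega_1+\tfrac12\|\partial_y\psi\|^2-\tfrac12Dc^2\,Q_y\|n\|^2. \tag{D1}$$

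The energy per particle of a uniform film tends to $\omega/2$ at vanishing areal density and diverges at large density. When $Dc^2<1$, the oscillator ground state shows that it lies below $\omega/2$ at small density. It therefore attains a minimum $\mu_f$ at a nonzero profile $n_f(z)$. At $\mu=\mu_f$, we have $\min\Omega_1=\Omega_1[n_f]=0$.

Take $n=\theta(y)n_f(z)$, where $\theta$ is the indicator of an interval of length $w$, smoothed on a fixed scale. Per unit length along $x$, the first two terms of Eq. (D1) stay bounded as $w\to\infty$. In contrast, $Q_y\|n\|^2$ per unit length equals

$$\int\frac{dk}{4\pi}|k|\,|\hat\theta(k)|^2\iint dz\,dz'\,n_f(z)n_f(z')e^{-|k||z-z'|}=\frac{(\int n_f\,dz)^2}{\pi}\ln w+O(1).$$

A wide enough stripe thus has negative grand potential. Repeating it with a large period replaces the $k$ integral by a Riemann sum that approximates it. All large boxes therefore admit a state with $\Omega\le-3\varepsilon L^2$, for some $\varepsilon>0$.

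By continuity, for $\mu$ near $\mu_f$ this state has $\Omega\le-2\varepsilon L^2$, while $\min\Omega_1\ge-\varepsilon$. For $\alpha>\alpha_c$, Eq. (D1) applies to every ground state and gives $Dc^2Q_y\|n\|^2\ge2\varepsilon L^2$. Appendix B bounds $\|n\|^2/L^2$ independently of $L$, which completes the proof.

## Appendix E: Droplet trial states

We prove Proposition 2. Set

$$w=(c\omega)^{-1/2}\ge4,\qquad h=\lambda^{1/4}w\ge2w .$$

Let $E$ be a union of disjoint convex bodies, each containing a ball of radius $w/3$ and lying within $|z|\le h+w$. Take $n$ to be $n_b\mathbf 1_E$ convolved with a fixed smooth probability density supported in the unit ball.

The integrand $|\nabla\psi|^2/2+F$ is bounded, and vanishes beyond unit distance from $\partial E$. By convexity, this neighborhood has volume at most $C|E|/w$. Smoothing does not increase the dipolar energy, because $W\ge0$. Hence

$$\frac{\mathcal E}N\le C\Big[\frac1w+\omega^2h^2+\frac{\langle\mathbf 1_E,W\mathbf 1_E\rangle}{|E|}\Big]. \tag{E1}$$

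Our choice of scales gives $1/w=\omega^2h^2=c^2w^2/h^2=(c\omega)^{1/2}$. It remains to find $E$ for which the last term is at most $Cc^2(w/h)^2\ln(h/w)$.

For $\alpha\le45^\circ$, use widely spaced spheroids with semiaxes $w,w,h$, aligned with $\mathbf e$. Their demagnetizing factor is at most $C(w/h)^2\ln(h/w)$ [16], and $c^2\ge1/2$.

For $\alpha>45^\circ$, put $\ell=hs/c$ and take the convex spindle

$$y^2+(z-xc/s)^2<w^2(1-|x|/\ell).$$

Repeat it with period $\ell$ along $x$. The plane $x=\tau\ell$, with $0<\tau<1$, cuts this row in two disks of radii $w\sqrt\tau$ and $w\sqrt{1-\tau}$. Their centers are a distance $h$ apart, and their total area is $\pi w^2$.

In this plane, the magnetic charge $\mathbf e\cdot\nabla\mathbf 1_E$ consists of two uniform rings with charges $\pm q$, where $q=\pi w^2c/h$. Since $1/k^2\le1/(k_y^2+k_z^2)$, the dipolar form is bounded by the sum of the planar Coulomb forms of the slices. Thus

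$$\frac{\langle\mathbf 1_E,W\mathbf 1_E\rangle}{|E|}\le\frac{q^2}{2\pi^2w^2}\int_0^1d\tau\,\ln\frac{h^2}{w^2\sqrt{\tau(1-\tau)}}=\frac{c^2w^2}{h^2}\Big(\ln\frac hw+\frac12\Big).$$

Each slice is neutral, so the correction from repeating the row along $y$ vanishes as the spacing grows. Increasing $h$ by a factor $1+O(\ell/L)$ makes the row fit the box. Equation (E1) now gives Proposition 2.

## Appendix F: Lower bound for stripe-like states

We prove Proposition 3. Balancing interfacial and magnetostatic energies through local averages follows the approach developed for ferromagnetic domains [17].

If $\Omega<0$, each term of Eq. (11) is less than $\nu N$. Put $h=\sqrt\nu/\omega$. Using also $n^2\le4n+4F(n)$ and $\nu\le10^{-3}$, we get

$$\int z^2n\le2h^2N,\qquad\langle n,Wn\rangle\le\nu N,\qquad\|n\|^2\le5N. \tag{F1}$$

*Projection of the kernel.* Fix $\mathbf t$. Let $\mathbf e'$ be the projection of $\mathbf e$ perpendicular to $\mathbf t$, so that $|\mathbf e'|\ge c$. Put $\mathbf u=\mathbf e'/|\mathbf e'|$ and $\mathbf v=\mathbf t\times\mathbf u$, and define

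$$W_{\mathbf t}=|\mathbf e'|^2k_u^2/(k_u^2+k_v^2).$$

This is $W$ evaluated at the projection of $\mathbf k$ perpendicular to $\mathbf t$. The orthogonal projectors onto these two wavevectors differ in norm by $|\mathbf k\cdot\mathbf t|/k$, so $|W-W_{\mathbf t}|\le|\mathbf k\cdot\mathbf t|/k$. The Cauchy-Schwarz inequality and Eq. (F1) give

$$\langle n,W_{\mathbf t}n\rangle\le\big(\nu+5\sqrt{Q_{\mathbf t}}\big)N. \tag{F2}$$

*Averaging and shifting.* Define

$$\sigma(\mathbf r)=\frac1h\int_0^hn(\mathbf r+\xi\mathbf v)\,d\xi,\qquad\sigma_+(\mathbf r)=\sigma(\mathbf r+a\mathbf u),\qquad a=\frac{12h|\mathbf e'|}{c}.$$

The shift raises $z$ by $12h$. The squared modulus of the multiplier taking $n$ to $\sigma_+-\sigma$ is at most

$$\min\Big(1,\frac4{h^2k_v^2}\Big)\min(4,a^2k_u^2)\le\frac{(4+4a^2/h^2)\,k_u^2}{k_u^2+k_v^2}\le\frac{720}{c^2}W_{\mathbf t}.$$

Hence

$$\|\sigma_+-\sigma\|^2\le720\,c^{-2}\langle n,W_{\mathbf t}n\rangle. \tag{F3}$$

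*Little mass is dilute.* Put $\delta=1/(400\nu h)$. The assumptions on $\nu$ imply $\delta\le1/400$ and $\delta h\ge1$.

Consider an averaging segment with $\sigma<\delta$, and let $\varepsilon$ be the integral of $(\partial_v\psi)^2/2+F$ along it. Somewhere on the segment, $\psi<1/2$. Equation (2) gives $F\ge n/100$ for $\psi\le2/3$. If $\psi\le2/3$ on the whole segment, then $h\sigma\le100\varepsilon$. Otherwise

$$\varepsilon\ge\int_{1/2}^{2/3}\sqrt{2F}\,d\psi>\frac1{100}.$$

In both cases $h\sigma\le100\,\delta h\,\varepsilon$. Integrating over $\mathbf r$ yields

$$\int_{\sigma<\delta}\sigma\le100\,\delta h\,\nu N=N/4 .$$

*Little mass is far from the plane.* By Eq. (F1),

$$\int_{|z|\ge6h}\sigma\le\int_{|z|\ge5h}n\le2N/25 .$$

*Conclusion.* On the set $S=\{\sigma\ge\delta,\ |z|<6h\}$, we have

$$(\sigma-\sigma_+)^2\ge\delta(\sigma-2\sigma_+)/4 .$$

Indeed, the right side is negative unless $\sigma_+\le\sigma/2$, and then the left side is at least $\sigma^2/4$. The shifted set $S+a\mathbf u$ lies in $z>6h$, so

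$$\|\sigma_+-\sigma\|^2\ge\frac\delta4\Big(1-\frac14-\frac6{25}\Big)N\ge\frac{\delta N}8 .$$

Equation (F3) and $c^2\omega\ge10^{15/2}\nu^{5/2}$ now give

$$\langle n,W_{\mathbf t}n\rangle\ge\frac{c^2\omega N}{5760\cdot400\,\nu^{3/2}}\ge13\,\nu N .$$

Comparison with Eq. (F2) shows that $\sqrt{Q_{\mathbf t}}\ge\nu$ for every $\mathbf t$.
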